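# Higgs Production near Rest: Model-Independent $CP$ Tests in $e^-e^-$ Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the production of a neutral Higgs-like particle by $ZZ$ fusion in electron-electron collisions, with arbitrary form factors and with the final electrons undetected. For beams of opposite helicity, the Higgs energy spectrum starts as $|\mathbf p|^{2L+1}$, where $(-1)^L$ is the parity of the particle. This holds for any spin and at any fixed collision energy. In particular, such beams cannot produce a pseudoscalar at rest, and no $CP$-even vertex reproduces its spectrum. For form factors with a positive Feynman-parameter representation, we bound the ratio of opposite- to equal-helicity rates at finite momentum. The bound includes the identical-particle interference and has asymptotically optimal coefficients. The power law extends to $e^+e^-\to\nu\bar\nu h$. We also show that transverse polarization gives an untagged signal linear in a $CP$-odd admixture.

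## 1 Introduction

Collisions of like-sign leptons have been considered both at linear colliders [1] and, more recently, at muon colliders [2]. They offer two polarized beams and no annihilation channel. A neutral Higgs-like particle $h$ is produced by $ZZ$ fusion,

$$e^-(p_1)+e^-(p_2)\to e^-(p_1')+e^-(p_2')+h(p_h). \tag{1.1}$$

Bøe, Ogreid, Osland and Zhang [3] compared two point-like $ZZh$ couplings in this reaction: that of the Standard Model, and a $CP$-odd one. They found numerically that the latter gives a harder Higgs spectrum and a larger double-spin asymmetry $A_1$. Neither observable requires the final electrons to be seen. However, a derivative $CP$-even coupling is also suppressed for forward electrons, and form factors can reshape the spectrum. These two observations therefore do not by themselves determine the $CP$ property.

Later work removes the ambiguity with the azimuthal correlation of the tagged fermions [4, 5]. This is the basis of current projections for fusion at linear and muon colliders [6, 7]. Without tagging, Cao et al. [8] noted a depletion of slow pseudoscalars in a simulation of photon fusion with cuts. Boer et al. [9] showed that the transverse-momentum spectrum in gluon fusion depends on the parity, by an amount set by an unknown gluon distribution. Forward suppression rules for pseudoscalars are also known in central exclusive production [10].

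The closest model-independent method is the threshold scan of Higgs-strahlung by Miller et al. [11]; see also [12] for $t\bar th$. It reads the quantum numbers from powers of the Higgs velocity, and requires runs near threshold. We shall apply the same counting to fusion, at a single energy arbitrarily far above threshold. This is possible because a back-to-back pair of electrons with opposite helicities has a fixed parity, whatever its angular momentum.

Since the electron currents are conserved, the most general vertex for a spinless $h$ is

$$\Gamma^{\mu\nu}=F_1\,g^{\mu\nu}+F_2\,(q_1\!\cdot\! q_2\,g^{\mu\nu}-q_2^\mu q_1^\nu)+F_3\,\epsilon^{\mu\nu\rho\sigma}q_{1\rho}q_{2\sigma}. \tag{1.2}$$

The $F_j$ are symmetric functions of the two virtualities $-q_i^2$, and we let them include the $Z$ propagators. The first two terms are $CP$ even and the third is $CP$ odd. Ref. [3] corresponds to point-like $F_1$ and $F_3$, with $F_2=0$.

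Sections 2 and 3 contain the kinematics and the cross sections. The power law is derived in Sect. 4, and the bounds at finite momentum in Sect. 5. Section 6 treats $CP$ violation, and Sect. 7 concludes. Appendix A covers $e^+e^-$ collisions.

## 2 Notation and kinematics

We neglect the electron mass, use units with $s=1$, and take $\mathbf p_1$ along $+z$. In the c.m. frame the Higgs particle has energy $E_h$ and momentum $\mathbf p$, with components $p_T$ and $p_z$. Let

$$a_1=2p_1\!\cdot\! p_1',\quad a_2=2p_2\!\cdot\! p_2',\quad b_1=2p_1\!\cdot\! p_2',\quad b_2=2p_2\!\cdot\! p_1',\quad s_2=2p_1'\!\cdot\! p_2'. \tag{2.1}$$

We write $F^t=F(a_1,a_2)$ and $F^u=F(b_1,b_2)$. The Higgs momentum fixes $s_2$ and the sums $x_i=a_i+b_i$:

$$x_{1,2}=1-E_h\pm p_z,\qquad s_2=1+m_h^2-2E_h,\qquad x_1x_2=s_2+p_T^2 . \tag{2.2}$$

The remaining variable is the direction $\mathbf n$ of $p_1'$ in the rest frame of the final electron pair, reached by a pure boost. The average over $\mathbf n$ is denoted $\langle\cdots\rangle$. In that frame, let $\mathbf v_1$ point along $\mathbf p_1$ and $\mathbf v_2$ opposite to $\mathbf p_2$. We choose axes such that $\mathbf v_{1,2}=(\pm D,0,C)$, with $C=\cos\delta$ and $D=\sin\delta$. Then

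$$a_i=\tfrac12x_i(1-\mathbf n\cdot\mathbf v_i),\qquad b_i=\tfrac12x_i(1+\mathbf n\cdot\mathbf v_i),\qquad C^2=\frac{s_2}{x_1x_2},\qquad D^2=\frac{p_T^2}{x_1x_2}. \tag{2.3}$$

We shall also need

$$|b_1-b_2|\le\Delta\equiv|\mathbf p|+|p_z|\le1-s_2 . \tag{2.4}$$

The first inequality follows from $b_1-b_2=p_z+E_2'-E_1'$ and $|E_2'-E_1'|\le|\mathbf p|$. For the second, $E_h+|\mathbf p|\le1$ implies $m_h^2\le E_h-|\mathbf p|$, so that $1-s_2\ge E_h+|\mathbf p|$.

## 3 The $e^-e^-\to h\,e^-e^-$ cross section

The amplitudes are conveniently written with the self-dual decomposition of Ref. [13]. In spinor brackets, with $\langle ij\rangle[ji]=2p_i\cdot p_j$, the left- and right-handed currents are $\langle1'|\gamma^\mu|1]$ and $\langle2|\gamma^\mu|2']$. Contracted with currents $J_1$ and $J_2$, the last two tensors in (1.2) give $(T_++T_-)/2$ and $(T_+-T_-)/2i$. Here $T_\pm$ are the two chiral projections of $-\frac12\mathrm{tr}(\not q_1\not J_1\not q_2\not J_2)$, and this fixes our sign for $\epsilon^{\mu\nu\rho\sigma}$.

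For two left-handed electrons,

$$J_1\!\cdot\! J_2=2\langle1'2'\rangle[21],\qquad T_+=2\langle11'\rangle\langle22'\rangle[12]^2,\qquad T_-=2[11'][22']\langle1'2'\rangle^2 .$$

If the second electron is right-handed,

$$J_1\!\cdot\! J_2=2\langle1'2\rangle[2'1],\qquad T_+=2\langle11'\rangle\langle22'\rangle[12']^2,\qquad T_-=2[11'][22']\langle1'2\rangle^2 .$$

Define

$$\omega=\frac{\langle11'\rangle\langle22'\rangle}{\langle12\rangle\langle1'2'\rangle},\qquad y=\frac{\omega}{1-\omega},\qquad V(\alpha,\beta)=F_1+F_2\frac{\alpha+\beta}{2}+F_3\frac{\alpha-\beta}{2i}.$$

By the Schouten identity, exchanging the final electrons sends $\omega\to1-\omega$. Omitting the $eeZ$ couplings $g_L$ and $g_R$, we obtain

$$\begin{aligned}\mathcal M_{LL}&=2\langle1'2'\rangle[21]\,\bigl\{V^t(\omega,s_2\bar\omega)+V^u(1-\omega,s_2(1-\bar\omega))\bigr\},\\ \mathcal M_{LR}&=2\langle1'2\rangle[2'1]\;V^t(b_1y,b_2\bar y).\end{aligned} \tag{3.1}$$

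In the $LR$ amplitude, $p_1'$ labels the left-handed electron, and there is no exchange term. From $|\omega|^2=a_1a_2/s_2$, $|1-\omega|^2=b_1b_2/s_2$ and (2.3),

$$\mathrm{Re}\,\omega=\frac{C-n_3}{2C},\qquad(\mathrm{Im}\,\omega)^2=\frac{D^2n_2^2}{4C^2}. \tag{3.2}$$

Let $S=\frac12\langle|\mathcal M_{LL}|^2\rangle$ and $O=\langle|\mathcal M_{LR}|^2\rangle$. For a state of definite $CP$,

$$d\sigma_{LL}=g_L^4S\,d\Phi,\qquad d\sigma_{RR}=g_R^4S\,d\Phi,\qquad d\sigma_{LR}=d\sigma_{RL}=g_L^2g_R^2O\,d\Phi, \tag{3.3}$$

with $d\Phi=d^3p/(256\pi^4E_h)$. The coefficient $A_1$ of $P_1P_2$ in the normalized cross section, taken at fixed $\mathbf p$, is

$$A_1=\frac{1-\kappa R}{1+\kappa R},\qquad R=\frac OS=\frac{d\sigma_{LR}}{\sqrt{d\sigma_{LL}\,d\sigma_{RR}}},\qquad\kappa=\frac{2g_L^2g_R^2}{g_L^4+g_R^4}\simeq0.96 . \tag{3.4}$$

### 3.1 The $CP$-even case

For $F_1$ alone, (3.1) gives

$$O=4\langle b_1b_2|F_1^t|^2\rangle,\qquad S=2s_2\langle|F_1^t+F_1^u|^2\rangle . \tag{3.5}$$

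### 3.2 The $CP$-odd case

For $F_3$ alone, terms odd in $\mathrm{Im}\,\omega$ average to zero, and

$$\begin{aligned}O&=\bigl\langle|F_3^t|^2\,[a_1a_2(b_1-b_2)^2+G]\bigr\rangle,\\ S&=\bigl\langle|F_3^t|^2\,[a_1a_2(1-s_2)^2+G]\bigr\rangle+\bigl\langle\mathrm{Re}(F_3^tF_3^{u*})\,I\bigr\rangle,\end{aligned} \tag{3.6}$$

where

$$G=s_2\,p_T^2\,n_2^2,\qquad I=\tfrac14x_1x_2\bigl[(1-s_2)^2(C^2-n_3^2)-(1+s_2)^2D^2n_2^2\bigr]. \tag{3.7}$$

Expressed in invariants, the two square brackets in (3.6) and the function $I$ equal $m_Z^4(Y_0-Y_2)$, $m_Z^4(Y_0+Y_2)$ and $2m_Z^4Y$ of Ref. [3], respectively.

## 4 The Higgs spectrum near rest

### 4.1 A selection rule

**Result 1.** *Let $h$ have any spin and parity $\eta_h=\pm1$. Let its $ZZ$ vertex conserve parity, with form factors (including the propagators) that are analytic at spacelike and vanishing virtualities. Then, at any $\sqrt s>m_h$, the opposite-helicity fusion spectrum either vanishes identically near $\mathbf p=0$ or obeys*

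$$\frac{d\sigma_{LR}}{dE_h}=c_0\,|\mathbf p|^{2L+1}\bigl[1+\mathcal O(\mathbf p^2)\bigr],\qquad c_0>0,\qquad(-1)^L=\eta_h . \tag{4.1}$$

To prove this, note that the chiral couplings enter the $LR$ amplitude only through the factor $g_Lg_R$. The remaining amplitude is that of a theory with pure vector couplings, and is parity invariant.

Let $|\mathbf k,\mathbf k'\rangle$ denote a left-handed electron of momentum $\mathbf k$ together with a right-handed one of momentum $\mathbf k'$. Parity reverses momenta and helicities. Since the two particles are identical,

$$P\,|\mathbf k,\mathbf k'\rangle=(\text{phase})\;|-\mathbf k',-\mathbf k\rangle . \tag{4.2}$$

A back-to-back pair is therefore an eigenstate. By rotation invariance, its eigenvalue does not depend on the direction of $\mathbf k$. The eigenvalue is continuous in $|\mathbf k|$ and its square is a fixed constant, so it does not depend on $|\mathbf k|$ either. Thus the initial pair, and the final pair at $\mathbf p=0$, have the same parity.

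On the final pair, the map (4.2) is $\mathbf p\to-\mathbf p$ at fixed $\mathbf n$. For the Higgs particle we use spin states boosted from rest, for which $P|\mathbf p,\sigma\rangle=\eta_h|-\mathbf p,\sigma\rangle$. Near any given $\mathbf n$ the electron phases can be chosen smoothly. Parity invariance then gives

$$\mathcal M_\sigma(\mathbf p,\mathbf n)=\eta_h\,e^{i\theta(\mathbf p,\mathbf n)}\,\mathcal M_\sigma(-\mathbf p,\mathbf n),\qquad\theta(\mathbf 0,\mathbf n)=0, \tag{4.3}$$

with $\theta$ continuous.

At $\mathbf p=0$ both final electrons have energy $(1-m_h)/2>0$, so the amplitude is analytic in $\mathbf p$ there. Let $L$ be the lowest degree that occurs in its Taylor series, for any $\mathbf n$ and $\sigma$. Comparing the terms of degree $L$ in (4.3) gives $(-1)^L=\eta_h$. The function $O(\mathbf p)$ therefore begins with a non-negative, nonzero polynomial of degree $2L$. Odd degrees drop out when we integrate over the direction of $\mathbf p$, and $d\Phi\propto|\mathbf p|\,dE_h\,d\Omega$. This proves (4.1).

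The possible exponents are $1,5,9,\dots$ for even parity and $3,7,11,\dots$ for odd parity. No tuning of the form factors can turn one series into the other.

### 4.2 Spin zero

At $\mathbf p=0$ we have $x_1=x_2=x\equiv1-m_h$ and $s_2=x^2$. With $z=(1-n_3)/2$, which is uniform on $[0,1]$, we also have $a_i=xz$, $b_i=x(1-z)$ and $\omega=z$. Let $F_j(z)$ stand for $F_j(xz,xz)$. The general $CP$-even vertex gives

$$O(\mathbf 0)=4x^2\int_0^1dz\,(1-z)^2\,|F_1(z)+xzF_2(z)|^2 . \tag{4.4}$$

Hence $L=0$, unless the two form factors cancel along the whole interval. In that case $L\ge2$.

In the $CP$-odd case we insert $b_1-b_2=p_z+\mathbf p\cdot\mathbf n+\mathcal O(\mathbf p^2)$ in (3.6) and average over the azimuth of $\mathbf n$:

$$O=2x^2\!\int_0^1\!dz\,z(1-z)|F_3(z)|^2\bigl[2z(1-z)\,p_z^2+(1+z^2)\,p_T^2\bigr]+\mathcal O(\mathbf p^4). \tag{4.5}$$

Hence $L=1$, unless $F_3$ vanishes on the interval. Since $2z(1-z)\le(\sqrt2-1)(1+z^2)$, the coefficient of $p_z^2$ never exceeds $\sqrt2-1$ times that of $p_T^2$.

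The equal-helicity rate has no such zero:

$$S(\mathbf 0)=\tfrac12x^2(1-x^2)^2\int_0^1dz\,|zF_3(z)+(1-z)F_3(1-z)|^2 . \tag{4.6}$$

Whenever this is nonzero, a pseudoscalar has exactly

$$A_1(\mathbf p=0)=1 . \tag{4.7}$$

For comparison, consider point-like $CP$-even couplings. Put $W=(1+xz/m_Z^2)^{-4}$ and $\tilde W=\sqrt{W(z)W(1-z)}$. From (3.1), for $F_1$ and $F_2$ respectively,

$$R(\mathbf 0)=\frac{\int(1-z)^2W}{\int(W+\tilde W)},\qquad R(\mathbf 0)=\frac{4x^2}{(1+x^2)^2}\,\frac{\int z^2(1-z)^2W}{\int[z^2W+z(1-z)\tilde W]}. \tag{4.8}$$

At $\sqrt s=500$ GeV and $m_h=125$ GeV, these elementary integrals give $R=0.95$ and $0.39$, or $A_1=0.05$ and $0.46$. Both values are well separated from (4.7).

## 5 Polarization dependence at finite Higgs momentum

### 5.1 Form factors

Result 1 does not say how wide the depleted region is. For that, the variation of the form factor must be limited. We say that $F$ has *order* $\nu$ if, up to a constant phase,

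$$F(a_1,a_2)=\int\frac{d\rho(w)}{(m_Z^2+w_1a_1+w_2a_2)^\nu}, \tag{5.1}$$

where $\rho$ is a finite positive measure on $w_1,w_2\ge0$, $w_1+w_2\le1$. By Feynman's formula, orders add under multiplication.

A point-like coupling, $F\propto[(a_1+m_Z^2)(a_2+m_Z^2)]^{-1}$, has order 2. So does any positive sum of such terms with heavier vector bosons. A pseudoscalar coupling induced by a vector-like fermion of mass $m_F$ multiplies the propagators by the triangle function

$$\int\frac{dy_1dy_2}{m_F^2-y_1y_2m_h^2+y_3(y_1a_1+y_2a_2)},\qquad y_3=1-y_1-y_2,\quad y_i\ge0 .$$

This has order 1 if $4m_F^2\ge m_h^2+m_Z^2$. Any spectrum of such fermions, with contributions of equal sign, thus gives $\nu=3$.

Let $x_+$ and $x_-$ be the larger and the smaller of $x_1,x_2$, and put $\Lambda=x_+/m_Z^2$. By (2.3) and Feynman's formula, both $|F^t|^2$ and $F^tF^{u*}$ are positive superpositions of weights $d(\mathbf n)^{-N}$, with $N=2\nu$. Each denominator has the form

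$$d=d_0(1+\lambda z),\qquad z=\tfrac12(1-\mathbf n\cdot\mathbf e),\qquad0\le\lambda\le\Lambda, \tag{5.2}$$

where $\mathbf e$ is a unit vector in the 1–3 plane. The limit on $\lambda$ holds because $d\ge m_Z^2$, and $d$ varies by at most $x_+$ over the sphere. For $|F^t|^2$, the axis $\mathbf e$ lies between $\mathbf v_1$ and $\mathbf v_2$.

For $W=(1+\lambda z)^{-N}$ with $N\ge4$, define $\mu_k=\int_0^1z^k(1-z)^{2-k}W\,dz$ and $\mu=\mu_0+2\mu_1+\mu_2=\int_0^1W\,dz$. The functions $z^2(1-z)(1+\lambda z)W$ and $z(1-z)^2(1+\lambda z)W$ vanish at both ends. Integrating their derivatives gives

$$\begin{aligned}2\mu_1-\mu_2&=\lambda\int z^2\,[(N-3)(1-z)+z]\,W\,dz,\\ \mu_0-2\mu_1&=\lambda\int z(1-z)\,[(N-2)(1-z)+2z]\,W\,dz .\end{aligned}$$

Also, $\mu-6\mu_1=\frac12\int z^2(1-z)^2W''dz\ge0$. It follows that

$$\mu_2\le2\mu_1\le\mu_0,\qquad2\mu_1\le[1+(N-3)\lambda]\,\mu_2,\qquad6\mu_1\le\mu\le[6+(N-2)\lambda]\,\mu_1 . \tag{5.3}$$

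We also need averages over the circles of fixed $z$. Let $\mathbf e$ lie between $\mathbf v_1$ and $\mathbf v_2$, at angles $2\gamma_1$ and $2\gamma_2$ from them, so that $\gamma_1+\gamma_2=\delta$. Then the circle average of $a_1a_2/x_1x_2$ is

$$z^2\cos^2\!\gamma_1\cos^2\!\gamma_2+(1-z)^2\sin^2\!\gamma_1\sin^2\!\gamma_2+z(1-z)\sin^2(\gamma_1-\gamma_2).$$

That of $b_1b_2/x_1x_2$ follows from $z\to1-z$. Since $\cos\gamma_1\cos\gamma_2\ge C$, the circle averages satisfy

$$\overline{a_1a_2}\ge s_2z^2,\qquad\overline{b_1b_2}\ge s_2(1-z)^2,\qquad\overline{n_2^2}=2z(1-z). \tag{5.4}$$

The last relation holds for any $\mathbf e$ in the 1–3 plane.

### 5.2 The $CP$-odd case

**Result 2.** *Let $F_3$ have order $\nu\ge2$, and let*

$$p_T^2\left[\frac32+\frac{\nu-1}{2}\Lambda+\frac{(1+s_2)^2}{2(1-s_2)^2}\right]\le x_1x_2 . \tag{5.5}$$

*Then the $t$–$u$ interference is constructive, and*

$$R\le\frac{\Delta^2+Kp_T^2}{(1-s_2)^2+Kp_T^2},\qquad K=1+(2\nu-3)\Lambda . \tag{5.6}$$

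We first treat the interference, for one weight of the form (5.2). The weighted mean of $1-(\mathbf n\cdot\mathbf e)^2$ is $q=4\mu_1/\mu$. By (5.3),

$$q\le\frac23,\qquad\frac1q\le\frac32+\frac{\nu-1}{2}\Lambda .$$

The mean of $n_2^2$ is $q/2$. The mean of $n_1^2$ is $(1-q)e_1^2+\frac q2(1-e_1^2)$, which is at least $q/2$. Since $C^2-n_3^2=n_1^2+n_2^2-D^2$, the mean of $I$ is at least

$$\tfrac14x_1x_2\bigl[(1-s_2)^2(q-D^2)-\tfrac12(1+s_2)^2D^2q\bigr].$$

This is non-negative under (5.5). Superposing the weights shows that the last term of $S$ in (3.6) is non-negative.

For the direct terms, (5.4) and (5.3) give, weight by weight,

$$\langle GW\rangle=2s_2p_T^2\mu_1\le Kp_T^2\,s_2\mu_2\le Kp_T^2\,\langle a_1a_2W\rangle .$$

Hence $g\equiv\langle G|F_3^t|^2\rangle/\langle a_1a_2|F_3^t|^2\rangle\le Kp_T^2$. From (3.6) and (2.4),

$$R\le\frac{\Delta^2+g}{(1-s_2)^2+g}.$$

The right-hand side increases with $g$, because $\Delta\le1-s_2$. This proves (5.6).

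The coefficients in (5.6) are asymptotically optimal. Take $F_3=[m_Z^2+(a_1+a_2)/2]^{-\nu}$, and let $\Lambda\to\infty$ at fixed $x$. In (4.5) and (4.6) the direct integrals are dominated by $z\sim1/\Lambda$. The interference integral is at most of relative order $\Lambda^{1-\nu}\ln\Lambda$. The coefficients of $p_z^2$ and $p_T^2$ in $R$ are then asymptotic to $4/(1-x^2)^2$ and $(2\nu-3)\Lambda/(1-x^2)^2$. These are the values given by (5.6) along the beam and perpendicular to it.

### 5.3 The $CP$-even case

Let $F_1$ have order $\nu\ge2$, with $F_2=0$. Then, at every Higgs momentum,

$$R\ge\tfrac16 . \tag{5.7}$$

Indeed, (5.3) implies $\mu_0\ge\mu/3$. With (3.5) and (5.4), this gives $O\ge\frac43s_2\langle|F_1^t|^2\rangle$, while $S\le8s_2\langle|F_1^t|^2\rangle$.

For the Standard Model coupling there is a stronger bound:

$$R\ge\Bigl[1+r+r^2+3r\,\frac{\bar d^{\,2}}{m_Z^4}\Bigr]^{-1},\qquad\bar d=m_Z^2+x_+\frac{1-C}{2},\qquad r=\frac{\bar d}{m_Z^2+x_-\frac{1+C}{2}}. \tag{5.8}$$

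To derive it, write $(F_1^t)^2=6\int_0^1d\xi\,\xi(1-\xi)\,d^{-4}$, with $d=m_Z^2+\xi a_1+(1-\xi)a_2$. Let $d_0$ and $d_1$ be the minimum and the maximum of $d$ on the sphere. Evaluating $d$ at $n_3=\pm1$ shows that $d_0\le\bar d$ and $d_0/d_1\le r$. Direct integration gives

$$\int_0^1\frac{(1-z)^2dz}{d^4}=\frac1{3d_0^3d_1},\qquad\int_0^1\frac{dz}{d^4}=\frac{1+d_0/d_1+d_0^2/d_1^2}{3d_0^3d_1}.$$

Let $X$ be the first integral, averaged with the weight $6\xi(1-\xi)$. Then

$$O\ge4s_2X,\qquad\langle(F_1^t)^2\rangle\le(1+r+r^2)X,\qquad X\ge\frac1{3\bar d^{\,3}(x_++m_Z^2)} .$$

Finally, $F_1^tF_1^u\le[m_Z^4(x_1+m_Z^2)(x_2+m_Z^2)]^{-1}\le3r\bar d^{\,2}X/m_Z^4$. Inserting these estimates in (3.5) gives (5.8).

### 5.4 An example

Take $\sqrt s=500$ GeV, $m_h=125$ GeV and $|\mathbf p|\le40$ GeV. Throughout this region,

$$\Lambda\le24.6,\qquad\frac{(1-s_2)^2}{\mathbf p^2}\ge33.4,\qquad r\le0.0519,\qquad\frac{\bar d}{m_Z^2}\le1.073,$$

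and (5.5) holds for $\nu\le3$. Using $\Delta^2\le2\mathbf p^2+2p_z^2$, we obtain the following limits from (5.6) and (5.8).

| Vertex | $R$ | $A_1$ |
|---|---|---|
| any $CP$-odd vertex of order 2 | $\le0.47$ | $\ge0.37$ |
| any $CP$-odd vertex of order 3 | $\le0.71$ | $\ge0.18$ |
| Standard Model | $\ge0.81$ | $\le0.13$ |

The limits hold point by point, and therefore also for the rates integrated over the region. The Standard Model is thus separated from both classes of pseudoscalars in a finite momentum bin. No knowledge of the coupling strength is needed.

## 6 $CP$ violation

Now let real form factors $F_1$ and $F_3$ both be present. With longitudinal polarization, their interference in (3.1) is odd in $\mathrm{Im}\,\omega$. It vanishes when the electrons are integrated over, as found in Ref. [3].

Transverse polarization is known to give further observables in Higgs-strahlung [14]. In the fusion reaction (1.1) it also has an effect, because the two initial states of opposite helicities lead to the same final state. They correspond to spins $\downarrow\downarrow$ and $\uparrow\uparrow$ along $z$. For transverse polarizations $P_i^T$ at azimuths $\phi_i$, the cross section acquires the term

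$$d\sigma_T=\tfrac12P_1^TP_2^T\,g_L^2g_R^2\;\mathrm{Re}\bigl[e^{-i(\phi_1+\phi_2)}\,\mathcal T\bigr]\,d\Phi,\qquad\mathcal T=\langle\mathcal M_{\uparrow\uparrow}\mathcal M_{\downarrow\downarrow}^*\rangle . \tag{6.1}$$

To fix the phases, we use the incoming two-spinors $(1,0)$ and $(0,1)$. For an outgoing momentum $p'$, put $k=p_x'+ip_y'$ and $p^+=E'+p_z'$. The left- and right-handed spinors are $(-\bar k,p^+)/\sqrt{p^+}$ and $(p^+,k)/\sqrt{p^+}$. Here $p_1^+=b_2$, $p_2^+=a_2$, $|k_1|^2=a_1b_2$ and $|k_2|^2=a_2b_1$, and one finds $y=-k_1\bar k_2/(b_1b_2)$. Including the Fermi sign,

$$\mathcal M_{\downarrow\downarrow}=2\sqrt{b_2/a_2}\;\bar k_2\,V^t(b_1y,b_2\bar y),\qquad\mathcal M_{\uparrow\uparrow}=2\sqrt{a_2/b_2}\;k_1\,V^u(a_2/y,a_1/\bar y).$$

The two terms linear in $F_3$ are interchanged by $\mathbf n\to-\mathbf n$, so that

$$\mathcal T=4\bigl\langle F_1^u\bigl[k_1k_2F_1^t-i(a_1k_2^2-a_2k_1^2)F_3^t\bigr]\bigr\rangle+\mathcal O(F_3^2). \tag{6.2}$$

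To see that the linear term survives, take $F_3=cF_1$ with $F_1>0$, and go to the upper end of the spectrum, $s_2\to0$. The electrons are then collinear, with energy fractions $z$ and $1-z$. We have $a_1=x_1z$, $a_2=x_2(1-z)$ and $(k_1,k_2)=-(z,1-z)\,p_Te^{i\phi_h}$. The product $F_1^tF_1^u$ is symmetric under $z\to1-z$, and $x_1-x_2=2p_z$. Therefore

$$\mathcal T=4p_T^2e^{2i\phi_h}\,(1-icp_z)\int_0^1dz\,z(1-z)F_1^tF_1^u+\mathcal O(c^2). \tag{6.3}$$

With units restored, the Higgs azimuth is modulated as

$$\cos\bigl(2\phi_h-\phi_1-\phi_2-c\sqrt s\,p_z\bigr).$$

The phase shift is linear in the $CP$-odd coupling and independent of the common form factor. For the coupling of Ref. [3], $|c|=|\eta|/m_Z^2$. By continuity, a nonzero linear term persists below the endpoint. This shows that tagging is not necessary in principle; we do not claim a sensitivity comparable to that of Refs. [6, 7].

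## 7 Concluding remarks

The harder spectrum and the larger polarization dependence found in Ref. [3] for one $CP$-odd coupling have an exact counterpart. Opposite-helicity electrons cannot produce a state of odd parity at rest. The resulting power law (4.1) determines the parity for any spin and any analytic form factors, from the Higgs energy alone and at one collision energy. At finite momentum, (5.6) gives a test that applies to a whole class of pseudoscalar models at once. The results carry over to $\mu^+\mu^+$ collisions when the muon mass is neglected.

The bound (5.6) is confined to the region (5.5), and we have not bounded $A_1$ for the total cross section. We have also left out photon exchange, real radiation, beam-energy spread and backgrounds. Radiation and energy spread will partly fill the zero, and must be included before a sensitivity can be quoted.

## Appendix A. The $e^+e^-$ case

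The power law (4.1) also holds for $e^+e^-\to\nu\bar\nu h$ and $\mu^+\mu^-\to\nu\bar\nu h$, where tagging is impossible. Here $\eta_h$ is the $CP$ eigenvalue, and the beams need not be polarized. We assume that the interactions conserve $CP$ and lepton chirality, and that the amplitude is analytic at $\mathbf p=0$. The last condition is met by $WW$ fusion and Higgs-strahlung with analytic form factors and a finite $Z$ width.

Chirality conservation requires the initial pair to have opposite helicities, as the neutrino pair does. Under $CP$, such a fermion-antifermion pair transforms as in (4.2), so a back-to-back pair is again an eigenstate. It has a nonzero matrix element to the vacuum through the spatial components of the corresponding chiral current at the origin. These components are $CP$ even. The eigenvalue is therefore $+1$, for every flavor and chirality.

Equation (4.3) then follows with $CP$ in place of $P$, for each helicity and flavor channel, and the rest of the proof is unchanged. Summing over channels selects the smallest $L$, which again satisfies $(-1)^L=\eta_h$. For $WW$ fusion alone, the positron current is $\langle2|\gamma^\mu|2']$, so (4.4) and (4.5) apply with $W$ propagators in the $F_j$.

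## References

[1] K. Hikasa, Phys. Lett. B 164 (1985) 385; V. Barger, J. F. Beacom, K. Cheung and T. Han, Phys. Rev. D 50 (1994) 6704.

[2] Y. Hamada, R. Kitano, R. Matsudo, H. Takaura and M. Yoshida, arXiv:2201.06664.

[3] C. A. Bøe, O. M. Ogreid, P. Osland and J.-Z. Zhang, Eur. Phys. J. C 9 (1999) 413, hep-ph/9811505.

[4] T. Plehn, D. Rainwater and D. Zeppenfeld, Phys. Rev. Lett. 88 (2002) 051801.

[5] T. Han and J. Jiang, hep-ph/0011271.

[6] N. Vukašinović et al., arXiv:2405.05820.

[7] M. Ruhdorfer, E. Salvioni and A. Wulzer, arXiv:2411.00096.

[8] Q.-H. Cao, F. Larios, G. Tavares-Velasco and C.-P. Yuan, hep-ph/0605197.

[9] D. Boer, W. J. den Dunnen, C. Pisano, M. Schlegel and W. Vogelsang, arXiv:1109.1444.

[10] F. E. Close and G. A. Schuler, hep-ph/9902243; A. B. Kaidalov, V. A. Khoze, A. D. Martin and M. G. Ryskin, hep-ph/0307064.

[11] D. J. Miller, S. Y. Choi, B. Eberle, M. M. Mühlleitner and P. M. Zerwas, hep-ph/0102023.

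[12] P. S. Bhupal Dev, A. Djouadi, R. M. Godbole, M. M. Mühlleitner and S. D. Rindani, Phys. Rev. Lett. 100 (2008) 051801.

[13] L. J. Dixon, E. W. N. Glover and V. V. Khoze, JHEP 12 (2004) 015.

[14] K. Rao and S. D. Rindani, hep-ph/0605298; S. S. Biswal and R. M. Godbole, arXiv:0906.5471.
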